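\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Frames and the Rado--Horn Theorem]{An Amplification Theorem for frames and the quantitative Rado--Horn Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

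\subjclass{42C15, 46C05, 05B35}
\keywords{Bessel sequence, Feichtinger Conjecture, Rado--Horn Theorem, restricted invertibility, Riesz basic sequence, uniform minimality, $\omega$-independence}

\begin{abstract}
The Feichtinger Conjecture, now a theorem, splits a unit norm Bessel sequence with bound $B$ into $O(B)$ Riesz basic sequences. We ask what determines the number of sets needed by an individual sequence. For linear independence the answer is the Rado--Horn Theorem. We show that it has no analogue for Riesz basic sequences, and we identify two settings in which exactly one additional set is the price of stability:
1. A sequence may need a number of sets proportional to $B$, although any prescribed proportion below one of each finite subset is uniformly Riesz. Fractional covers do not bound the number either.
2. A union of $k$ uniformly minimal sets is a union of $k+1$ Riesz basic sequences.
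3. A union of $k$ linearly independent sets is a union of $k+1$ sets which are $\omega$-independent for $\ell_2$-sequences.
\end{abstract}

\maketitle

\section{Introduction}

The Kadison--Singer Problem \cite{KS59} was solved by Marcus, Spielman, and Srivastava \cite{MSS15}, and the solution has recently been made algorithmic \cite{EJ26}. One of its equivalent forms \cite{CT06} is the Feichtinger Conjecture, by which every unit norm Bessel sequence is a finite union of Riesz basic sequences. This paper is about the number of sets which a given sequence requires. We begin with the terminology.

A countable family $\{f_i\}_{i\in I}$ in a Hilbert space $\cH$, with repetitions allowed, is a \emph{Bessel sequence} with bound $B$ if
\[
\Big\|\sum_{i\in I}c_if_i\Big\|^2\le B\sum_{i\in I}|c_i|^2
\]
for all finitely supported scalars $\{c_i\}$. It has \emph{lower Riesz bound} $A>0$ if the reverse inequality holds with $A$ in place of $B$. A family with both properties is a \emph{Riesz basic sequence}. We call the family \emph{unit norm} if $\norm{f_i}=1$ for all $i$. It is \emph{uniformly minimal} with constant $\gamma>0$ if each vector has distance at least $\gamma$ from the span of the others. It is \emph{$\omega$-independent for $\ell_2$-sequences} if $c=0$ is the only $c\in\ell_2(I)$ with $\sum c_if_i=0$.

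\smallskip

Bownik, Casazza, Marcus, and Speegle \cite{BCMS19} showed that $O(B)$ Riesz basic sequences suffice for a unit norm Bessel sequence with bound $B$. The paving theorem of Leake and Ravichandran \cite{LR20} lowers this to $\lceil 2B\rceil$. These are worst case estimates, and for a particular sequence they can be far from the truth.

For linear independence there is an exact answer for each sequence. By the Rado--Horn Theorem \cite{Hor55,Rad62}, a family is a union of $k$ linearly independent sets if and only if each finite subfamily $J$ contains $|J|/k$ or more linearly independent vectors. This theorem entered frame theory in \cite{CCLV05}, where it was shown that $\lceil B\rceil$ linearly independent sets always suffice. It was later studied with the Feichtinger Conjecture in mind \cite{CKS06,CP12}. A version for Riesz basic sequences would read as follows.

\begin{problem}[Quantitative Rado--Horn Problem]\label{prob}
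Let $\{f_i\}_{i\in I}$ be a unit norm Bessel sequence. Suppose there is $A>0$ such that each finite $J\subset I$ has a subset of size at least $|J|/k$ with lower Riesz bound $A$. Is $\{f_i\}_{i\in I}$ a union of $r$ Riesz basic sequences, where $r$ depends only on $k$?
\end{problem}

A union of $k$ Riesz basic sequences clearly satisfies the hypothesis. By the Bourgain--Tzafriri restricted invertibility theorem \cite{BT87}, so does every unit norm Bessel sequence, with $k=O(B)$. A positive answer would thus contain the Feichtinger Conjecture, and would replace $B$ by an intrinsic quantity. Problem \ref{prob} is also the Hilbert space counterpart of Pisier's decomposition problem for Sidon sets \cite{Pis83}; see \cite{Lew26} for recent work on the latter.

Our first main result shows that the answer is negative for every $k>1$. In view of \cite{BCMS19}, the failure is of the largest possible order.

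\begin{theorem}\label{main1}
Let $r\in\NN$ and $0<\epsilon<1$. There is a unit norm Bessel sequence $\{f_i\}_{i\in\NN}$ with bound $2500\,r$ such that the following hold.
\begin{enumerate}
\item[(i)] Each $f_i$ has distance at least $1-\epsilon$ from the span of its predecessors, and $\norm{f_i-e_i}\le\epsilon$ for an orthonormal basis $\{e_i\}_{i\in\NN}$.
\item[(ii)] Each finite $J\subset\NN$ has a subset of size at least $(1-\epsilon)|J|$ with lower Riesz bound $\epsilon^2/100$.
\item[(iii)] The sequence is not a union of $r$ Riesz basic sequences.
\end{enumerate}
\end{theorem}

One might try to rescue Problem \ref{prob} by measuring the subsets with arbitrary weights instead of cardinality. By linear programming duality, this amounts to assuming a fractional cover by Riesz basic sequences. The second result rules this out too.

\begin{theorem}\label{main2}
Let $\Gamma=(V,E)$ be a finite simple graph. There are a unit norm Bessel sequence $\{f_i\}_{i\in I}$ and a map $\tau:I\to V$ such that $\{f_i\}_{\tau(i)\in U}$ has lower Riesz bound $1/2$ for each independent set $U\subset V$, and the least number of Riesz basic sequences covering $\{f_i\}_{i\in I}$ is the chromatic number $\chi(\Gamma)$.

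In particular, for all $r\in\NN$ and $\epsilon>0$ there is a unit norm Bessel sequence which is not a union of $r$ Riesz basic sequences, but which has a finite list of Riesz basic subsequences such that each vector lies in a proportion at least $1/2-\epsilon$ of them.
\end{theorem}

The picture changes completely if in Theorem \ref{main1}(i) the predecessors are replaced by all other vectors. Every Riesz basic sequence is uniformly minimal. So the next theorem says that the numbers of sets needed for these two properties never differ by more than one.

\begin{theorem}\label{main3}
A unit norm Bessel sequence which is a union of $k$ uniformly minimal sets is a union of $k+1$ Riesz basic sequences.
\end{theorem}

Finally, we return to a theorem of Casazza, Kutyniok, Speegle, and Tremain \cite{CKST08}, which was the starting point of this work. They split each linearly independent unit norm Bessel sequence into two sets which are $\omega$-independent for $\ell_2$-sequences. This turns $k$ linearly independent sets into $2k$ such sets. We show that for this notion the Rado--Horn Theorem holds up to one set.

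\begin{theorem}\label{main4}
A Bessel sequence which is a union of $k$ linearly independent sets is a union of $k+1$ sets which are $\omega$-independent for $\ell_2$-sequences. In particular, $\lceil B\rceil+1$ such sets suffice for a unit norm Bessel sequence with bound $B$.
\end{theorem}

In Theorems \ref{main3} and \ref{main4} the number $k+1$ is optimal for every $k$. We should also say what we do not achieve. We do not determine the least number of Riesz basic sequences which suffices for \emph{all} unit norm Bessel sequences with bound $B$. Theorem \ref{main3} only reduces that question, up to one set, to uniform minimality.

\smallskip

Theorems \ref{main1} and \ref{main2} rest on an explicit construction. The vectors are arranged in levels, and each is a tiny perturbation of a basis vector in the direction of the earlier levels. Any dense part of a level can then cancel a vector on an earlier level while leaving a smaller error on its own level. The levels are coupled at all distances, so that no partition can interrupt the resulting chain of cancellations.

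\medskip

Section \ref{sec_basic} fixes notation and collects the tools. The construction and the Amplification Theorem, which describes the cancellations, are in Section \ref{sec_amp}. Section \ref{sec_proofs} contains the proofs of the four theorems and the examples showing optimality.

\section{Definitions and basic results}\label{sec_basic}

For a matrix $G$ and a set of indices $J$, we write $G_J$ for the corresponding principal submatrix. If $G$ is the Gram matrix of $\{f_i\}_{i\in I}$, then this family has lower Riesz bound $A$ precisely when $G_J\ge A\,\Id$ for all finite $J$. If the family is uniformly minimal with constant $\gamma$, then $((G_J)^{-1})_{ii}\le\gamma^{-2}$ for all finite $J$ and $i\in J$, since this entry is the inverse square of the distance from $f_i$ to the span of $\{f_j\}_{j\in J\setminus\{i\}}$.

Linear independence and a prescribed lower Riesz bound are both properties of finite subfamilies. By K\"onig's lemma, partitions with such properties therefore need only be constructed for finite $I$.

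The first lemma is a case of Seymour's list colouring theorem for matroids \cite{Sey98}. We recall the short proof.

\begin{lemma}\label{lists}
Suppose $\{f_i\}_{i\in I}$ is a union of $k$ linearly independent sets. Let each $i$ be given a list of $k$ colours from a finite palette. Then each $i$ can be assigned a colour from its list so that every colour class is linearly independent.
\end{lemma}

\begin{proof}
We may assume that $I$ is finite. Let $L_c$ be the set of indices whose list contains $c$, and let $\rho(J)$ be the dimension of the span of $\{f_i\}_{i\in J}$. By the matroid partition theorem \cite{EF65}, the colouring exists provided $\sum_c\rho(J\cap L_c)\ge|J|$ for all $J\subset I$. Our hypothesis gives $\rho(J\cap L_c)\ge|J\cap L_c|/k$, and $\sum_c|J\cap L_c|=k|J|$.
\end{proof}

We use restricted invertibility in the form given by Spielman and Srivastava \cite{SS12}, specialized to projections.

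\begin{theorem}\label{SS}
Let $Q$ be an orthogonal projection of rank $d$ on $\RR^n$, and let $0<\theta<1$. There is a set $\sigma$ of at least $\lfloor\theta^2d\rfloor$ indices with $Q_\sigma\ge(1-\theta)^2(d/n)\,\Id$.
\end{theorem}

The next lemma is what the barrier argument of \cite{MSS15} yields when it is started at a positive definite matrix which need not be scalar.

\begin{lemma}\label{MSS}
Let $v_1,\ldots,v_n$ be independent, finitely supported random vectors in $\CC^d$, and put $A_i=\EE\,v_iv_i^*$. Let $M$ be positive definite, let $\delta>1$, and suppose that $\tr(A_iM^{-1})\le1-1/\delta$ for all $i$. Then, with positive probability,
\[
\sum_{i=1}^nv_iv_i^*\le M+\delta\sum_{i=1}^nA_i.
\]
\end{lemma}

\begin{proof}
We need two facts from \cite[Sections 4 and 5]{MSS15}. First, the polynomial
\[
\mu(x)=\prod_{i=1}^n(1-\partial_{z_i})\det\Big(x\,\Id+\sum_iz_iA_i\Big)\Big|_{z=0}
\]
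has only real roots, and with positive probability $\norm{\sum_iv_iv_i^*}$ is at most its largest root. Second, call $z\in\RR^n$ \emph{above the roots} of a real stable polynomial $p$ if $p>0$ on $z+[0,\infty)^n$. If this holds and $\partial_j\log p(z)\le1-1/\delta$, then $p-\partial_jp$ is real stable, $z+\delta e_j$ is above its roots, and
\[
\partial_i\log(p-\partial_jp)(z+\delta e_j)\le\partial_i\log p(z)\quad\mbox{for all }i.
\]

Conjugating by the inverse square root of $M+\delta\sum_iA_i$, we may assume that this matrix is the identity. Fix $x\ge1$, and consider the real stable polynomial $p(z)=\det(x\,\Id+\sum_iz_iA_i)$. Since $x\,\Id-\delta\sum_iA_i\ge M$, the point $(-\delta,\ldots,-\delta)$ is above the roots of $p$, and there
\[
\partial_j\log p\le\tr(A_jM^{-1})\le1-1/\delta\quad\mbox{for all }j.
\]
The second fact, applied for $j=1,\ldots,n$ in turn, gives $\mu(x)>0$. Hence all roots of $\mu$ are less than $1$, and the first fact completes the proof.
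\end{proof}

The last lemma says that a dense set of sign vectors is a good frame for all but a bounded number of directions. For $S\subset\{\pm1\}^N$, define
\[
X_S:\ell_2(S)\to\CC^N,\qquad X_Sz=2^{-N/2}\sum_{x\in S}z_x\,x.
\]

\begin{lemma}\label{signs}
Let $S\subset\{\pm1\}^N$ have density $p=2^{-N}|S|>0$. There are a subspace $W\subset\CC^N$ of codimension at most $8/p$ and a linear map $R:W\to\ell_2(S)$ such that
\[
X_SRw=w\quad\mbox{and}\quad\norm{Rw}^2\le\frac2p\norm{w}^2\qquad\mbox{for all }w\in W.
\]
\end{lemma}

\begin{proof}
Let $x$ be uniformly distributed on $\{\pm1\}^N$. Then $C=X_SX_S^*=\EE[1_S(x)\,xx^*]$ is a real positive semidefinite matrix. Let $P$ be its spectral projection for $[0,p/2)$, and let $d$ be the rank of $P$. The variable $\norm{Px}^2$ has mean $d$ and variance $2\sum_{i\ne j}P_{ij}^2\le2d$. By the Cauchy--Schwarz inequality,
\[
\frac{pd}2\le pd-\tr(PC)=\EE\big[1_S(x)(d-\norm{Px}^2)\big]\le\sqrt{2pd}.
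\]
Thus $d\le8/p$. Let $W=\ker P$ and $Rw=X_S^*(C|_W)^{-1}w$. Then $X_SRw=w$, and $\norm{Rw}^2=\ip{(C|_W)^{-1}w}{w}\le2\norm{w}^2/p$.
\end{proof}

\section{The Amplification Theorem}\label{sec_amp}

The construction depends on a finite graph with vertex set $V$, in which loops are allowed, on a nonincreasing summable sequence $\{b_j\}_{j\ge1}$ of positive numbers, and on $N\in\NN$. We write $u\sim v$ for adjacency.

\begin{definition}\label{constr}
Let $I_0=V\times\{1,\ldots,N\}$. For $t\ge1$, define recursively
\[
\Omega_t=I_0\cup\cdots\cup I_{t-1},\qquad N_t=|\Omega_t|,\qquad I_t=V\times\{\pm1\}^{\Omega_t},
\]
regarding the sets $I_t$ as disjoint, and put $I=\bigcup_{t\ge0}I_t$. An index $i\in I_t$ has \emph{level} $\lambda(i)=t$, and its first component is its \emph{type} $\tau(i)$. For $t\ge1$, the set $Q(t,v)=\{v\}\times\{\pm1\}^{\Omega_t}$ is called a \emph{cell}.

Let $\{e_i\}_{i\in I}$ be the standard basis of $\ell_2(I)$. Put $a_i=0$ for $i\in I_0$, and
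\[
a_i=2^{-N_t/2}\sum_{j\in\Omega_t,\ \tau(j)\sim v}\sqrt{b_{t-\lambda(j)}}\;x_j\,e_j
\qquad\mbox{for }i=(v,x)\in Q(t,v).
\]
Finally, let $g_i=e_i+a_i$ and $f_i=g_i/\norm{g_i}$.
\end{definition}

Denote by $T$ the linear map with $Te_i=a_i$. Let $D_{t,v}$ be the diagonal operator on $\ell_2(\Omega_t)$ whose $j$th entry is $\sqrt{b_{t-\lambda(j)}}$ if $\tau(j)\sim v$, and $0$ otherwise. We identify a subset $S$ of $Q(t,v)$ with a set of sign vectors. Then
\begin{equation}\label{factor}
T|_{\ell_2(S)}=D_{t,v}X_S.
\end{equation}

\begin{lemma}\label{bessel}
We have $a_i\perp e_i$ and $\norm{a_i}^2\le b_1N2^{-N}$ for all $i$. The family $\{f_i\}_{i\in I}$ is a unit norm Bessel sequence with bound
\[
\Big(1+\Big(|V|\sum_{j\ge1}b_j\Big)^{1/2}\Big)^2.
\]
\end{lemma}

\begin{proof}
If $i\in I_t$ with $t\ge1$, then $a_i$ is supported in $\Omega_t$, and $\norm{a_i}^2\le b_1N_t2^{-N_t}\le b_1N2^{-N}$. The coordinates of a random sign vector are orthonormal, so
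\[
\sum_{i\in Q(t,v)}a_ia_i^*=D_{t,v}^2.
\]
Summing over all cells gives a diagonal operator with entries at most $|V|\sum_jb_j$. This bounds $\norm{T}^2$, and so $\{g_i\}_{i\in I}$ has the stated Bessel bound. Since $\norm{g_i}\ge1$, the same bound holds for $\{f_i\}_{i\in I}$.
\end{proof}

The following theorem produces an almost vanishing linear combination from any set which is dense along a chain of cells.

\begin{theorem}[Amplification Theorem]\label{amp}
Let $S\subset I$ and $p>0$. Let $\cG_0,\ldots,\cG_L$ be nonempty finite families of cells, with $n$ cells in total, and let $h_1,\ldots,h_L\in\NN$. Assume the following.
\begin{enumerate}
\item[(a)] The density $p_Q=|S\cap Q|/|Q|$ is at least $p$ for each of these cells $Q$.
\item[(b)] If $Q(s,u)\in\cG_{m-1}$ and $Q(t,v)\in\cG_m$, then $u\sim v$ and $0<t-s\le h_m$.
\item[(c)] Some cell $Q_0\in\cG_0$, of level $t_0$, satisfies $p\,2^{N_{t_0}}>N_{t_0}+8n/p$.
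\end{enumerate}
Put $P_m=\sum_{Q\in\cG_m}p_Q$. Then there is a nonzero, finitely supported $z\in\ell_2(S)$ with
\[
\Big\|\sum_{i\in S}z_ig_i\Big\|^2\le\Big(\prod_{m=1}^L\frac2{P_m\,b_{h_m}}\Big)\norm{z}^2.
\]
\end{theorem}

\begin{proof}
We construct vectors $z^{(0)},\ldots,z^{(L)}$, where $z^{(m)}$ is supported on the part of $S$ covered by $\cG_m$, such that
\begin{equation}\label{chain}
Tz^{(0)}=0,\qquad Tz^{(m)}=-z^{(m-1)},\qquad
\norm{z^{(m)}}^2\le\frac2{P_m\,b_{h_m}}\norm{z^{(m-1)}}^2
\end{equation}
for $1\le m\le L$. Each $z^{(m)}$ will be a linear function of $z^{(0)}$, and $z^{(0)}$ will range over a subspace $Z_m$ which shrinks as $m$ grows.

To begin, let $Z_0$ be the kernel of $T$ on $\ell_2(S\cap Q_0)$. Since $T$ maps this space into $\ell_2(\Omega_{t_0})$,
\[
\dim Z_0\ge p\,2^{N_{t_0}}-N_{t_0}>8n/p.
\]

Suppose now that $z^{(m-1)}$ has been defined for $z^{(0)}\in Z_{m-1}$. Let $Q=Q(t,v)\in\cG_m$. By (b), the support of $z^{(m-1)}$ lies in $\Omega_t$, and on the cells of $\cG_{m-1}$ the entries of $D_{t,v}$ are at least $\sqrt{b_{h_m}}$. Dividing by these entries, we obtain a vector $w_Q\in\ell_2(\Omega_t)$, depending linearly on $z^{(0)}$, such that
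\[
D_{t,v}w_Q=z^{(m-1)}\quad\mbox{and}\quad\norm{w_Q}^2\le\norm{z^{(m-1)}}^2/b_{h_m}.
\]
Let $W_Q$ and $R_Q$ be given by Lemma \ref{signs} for the set $S\cap Q$. We let $Z_m$ consist of those $z^{(0)}\in Z_{m-1}$ for which $w_Q\in W_Q$ for all $Q\in\cG_m$. This lowers the dimension by at most $8|\cG_m|/p$. For $z^{(0)}\in Z_m$, define
\[
z^{(m)}=-\sum_{Q\in\cG_m}\frac{p_Q}{P_m}\,R_Qw_Q.
\]
By \eqref{factor} we have $TR_Qw_Q=z^{(m-1)}$ for each $Q$, and hence $Tz^{(m)}=-z^{(m-1)}$. The summands have disjoint supports, so
\[
\norm{z^{(m)}}^2\le\sum_{Q\in\cG_m}\frac{p_Q^2}{P_m^2}\cdot\frac2{p_Q}\cdot\frac{\norm{z^{(m-1)}}^2}{b_{h_m}}
=\frac2{P_m\,b_{h_m}}\norm{z^{(m-1)}}^2.
\]
This establishes \eqref{chain}.

Altogether the dimension has dropped by at most $8n/p$, so $Z_L$ contains some $z^{(0)}\ne0$. Put $z=z^{(0)}+\cdots+z^{(L)}$. By (b) the summands lie on different levels, and therefore $\norm{z}\ge\norm{z^{(0)}}>0$. By \eqref{chain},
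\[
\sum_iz_ig_i=z+Tz=z^{(L)},
\]
and the norm estimates in \eqref{chain} finish the proof.
\end{proof}

\begin{remark}\label{weights}
We will always take $b_j=K\min\{1,R^2/j^2\}$ with $K>0$ and $R\in\NN$. Then
\[
\sum_{j\ge1}b_j\le2KR\qquad\mbox{and}\qquad b_j\ge K(1+j/R)^{-2}.
\]
If $h_1+\cdots+h_L\le\alpha RL$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\prod_{m=1}^L\frac1{b_{h_m}}\le\Big(\frac{(1+\alpha)^2}K\Big)^L.
\end{equation}
So only the \emph{average} gap in the chain matters. This is why the levels are coupled at all distances: a coupling of bounded range could be cut by alternating two sets along long runs of levels.
\end{remark}

\section{Proofs of Theorems \ref{main1}--\ref{main4}}\label{sec_proofs}

We first prove the two negative results. In both, the norms $\norm{g_i}$ lie in $[1,\sqrt2]$. Hence a subfamily of $\{f_i\}$ is a Riesz basic sequence exactly when the same subfamily of $\{g_i\}$ is.

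\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
In Definition \ref{constr}, take one vertex with a loop, so that the cells are the sets $I_t$ with $t\ge1$. Use the weights of Remark \ref{weights} with $K=1200$ and $R=r$. Choose $N$ so large that $\norm{a_i}\le\epsilon/4$ for all $i$, and enumerate $I$ level by level. By Lemma \ref{bessel}, the Bessel bound is at most $(1+\sqrt{2400\,r})^2\le2500\,r$.

\smallskip
\emph{Proof of (i).} All predecessors of $f_i$ are orthogonal to $e_i$. So the distance in question is at least $\ip{f_i}{e_i}=1/\norm{g_i}\ge1-\epsilon$. Moreover,
\[
\norm{f_i-e_i}\le(\norm{g_i}-1)+\norm{a_i}\le\epsilon.
\]

\smallskip
\emph{Proof of (ii).} Let $G$ be the Gram matrix of $\{g_i\}_{i\in J}$, which is real. The restriction of $T$ to $\ell_2(J)$ has squared Hilbert--Schmidt norm at most $\epsilon^2|J|/16$. Hence $\norm{Tz}\le\norm{z}/2$ on a subspace of $\ell_2(J)$ of codimension at most $\epsilon^2|J|/4$, and on that subspace $\norm{z+Tz}\ge\norm{z}/2$. Consequently, the spectral projection $Q$ of $G$ for $[1/4,\infty)$ has rank
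\[
d\ge(1-\epsilon^2/4)|J|,\qquad\mbox{and}\qquad G\ge Q/4.
\]
If $|J|<4/\epsilon$, then $d=|J|$ and we take $\sigma=J$. Otherwise Theorem \ref{SS} with $\theta=1-\epsilon/4$ gives $\sigma\subset J$ with
\[
|\sigma|\ge(1-3\epsilon/4)|J|-1\ge(1-\epsilon)|J|.
\]
In both cases $G_\sigma\ge\frac14\cdot\frac{\epsilon^2}{16}\cdot\frac34\,\Id$. Since $\norm{g_i}^2\le17/16$, the family $\{f_i\}_{i\in\sigma}$ has lower Riesz bound $\epsilon^2/100$.

\smallskip
\emph{Proof of (iii).} Fix a partition of $I$ into $r$ parts. Let $L\in\NN$, and put $p=1/(2r)$ and $\ell=8rL$. Consider a window of $\ell$ consecutive levels, chosen so far out that
\[
p\,2^{N_t}>N_t+8\ell/p\qquad\mbox{for all levels }t\mbox{ in the window.}
\]
For a part $S$, let $p_t(S)$ be its density in $I_t$ if this density is at least $p$, and let $p_t(S)=0$ otherwise. On each level these numbers add up to at least $1/2$. Thus some part $S$ satisfies
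\[
\sum_tp_t(S)\ge\frac{\ell}{2r}=4L,
\]
where $t$ runs through the window. Proceeding from left to right, we can therefore find consecutive intervals of levels $\Lambda_0,\ldots,\Lambda_L$ in the window such that
\[
1\le\sum_{t\in\Lambda_m}p_t(S)<2\qquad(0\le m\le L).
\]
Let $\cG_m=\{I_t:t\in\Lambda_m,\ p_t(S)>0\}$ and $h_m=|\Lambda_{m-1}|+|\Lambda_m|$. The hypotheses of Theorem \ref{amp} hold, with $P_m\ge1$ and $\sum_mh_m\le2\ell=16rL$. By \eqref{amgm}, there is a nonzero $z\in\ell_2(S)$ with
\[
\Big\|\sum_{i\in S}z_ig_i\Big\|^2\le\Big(\frac{2\cdot17^2}{1200}\Big)^L\norm{z}^2\le2^{-L}\norm{z}^2.
\]
One part occurs in this way for infinitely many $L$. That part has no lower Riesz bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
If $\Gamma$ has no edges, an orthonormal basis will do. Otherwise put $r=\chi(\Gamma)-1\ge1$. Apply Definition \ref{constr} to $\Gamma$, using the weights of Remark \ref{weights} with $K=36r$ and $R=r|E|$. Choose $N$ so large that $\norm{a_i}\le1$ for all $i$.

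Let $U\subset V$ be independent. The coordinate projection onto $\ell_2(\tau^{-1}(U))$ maps $g_i$ to $e_i$ whenever $\tau(i)\in U$. So $\{g_i\}_{\tau(i)\in U}$ has lower Riesz bound $1$, and $\{f_i\}_{\tau(i)\in U}$ has lower Riesz bound $1/2$. In particular, $\chi(\Gamma)$ Riesz basic sequences suffice.

Now fix a partition of $I$ into $r$ parts, and let $L\in\NN$. For each cell choose a part which has density at least $1/r$ in it. On each level $t\ge1$ this defines a colouring of $V$ with $r$ colours, which cannot be proper. So there are an edge $uv$ and a part $S$ having density at least $1/r$ in both $Q(t,u)$ and $Q(t,v)$. There are only $R$ possible pairs $(uv,S)$. Hence any window of $2RL$ consecutive levels contains levels $t_0<\cdots<t_L$ with the same pair.

Let $\cG_m=\{Q(t_m,u)\}$ for even $m$ and $\cG_m=\{Q(t_m,v)\}$ for odd $m$, and put $h_m=t_m-t_{m-1}$. If the window is far enough out, Theorem \ref{amp} applies with $p=1/r$. Here $P_m\ge1/r$ and $\sum_mh_m\le2RL$. By \eqref{amgm}, there is a nonzero $z\in\ell_2(S)$ with
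\[
\Big\|\sum_{i\in S}z_ig_i\Big\|^2\le\Big(\frac{2r\cdot3^2}{36r}\Big)^L\norm{z}^2=2^{-L}\norm{z}^2.
\]
As before, some part is not a Riesz basic sequence.

For the last assertion, take the Kneser graph whose vertices are the $s$-element subsets of $\{1,\ldots,2s+r-1\}$, two of them being adjacent when they are disjoint. By Lov\'asz's theorem \cite{Lov78}, its chromatic number is $r+1$. For each point, the subsets containing it form an independent set. Each vertex lies in $s$ of these $2s+r-1$ independent sets, and it remains to take $s$ large.
\end{proof}

We turn to the positive results. Theorem \ref{main3} follows from a more precise statement, in which the removal of a single Riesz basic sequence repairs all $k$ sets at once.

\begin{theorem}\label{absorb}
Let $\{f_i\}_{i\in I}$ be a unit norm Bessel sequence with bound $B$. Let $I_1,\ldots,I_k$ be a partition of $I$ such that each $\{f_i\}_{i\in I_j}$ is uniformly minimal with constant $\gamma$. Then there is $I_0\subset I$ such that $\{f_i\}_{i\in I_0}$ has lower Riesz bound $1/4$, and each $\{f_i\}_{i\in I_j\setminus I_0}$ has lower Riesz bound $\gamma^2/(4(4B)^6)$.
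\end{theorem}

\begin{proof}
We may assume that $I$ is finite. Let $G$ be the Gram matrix, and let $G'=G_{I_1}\oplus\cdots\oplus G_{I_k}$. Put $q=1/(4B)$ and $t=\gamma^2q^4/2$, and consider the positive contractions
\[
C=t(t\,\Id+G')^{-1}\qquad\mbox{and}\qquad D=\Id-G/B.
\]
Uniform minimality gives $C_{ii}\le t((G')^{-1})_{ii}\le q^4/2$, while $D_{ii}=1-4q$.

Let $\delta=1+q-q^2$. Define independent random vectors in $\ell_2(I)\oplus\ell_2(I)$ by
\[
v_i=\left\{\begin{array}{ll}
(C^{1/2}e_i,\,0)&\mbox{with probability }(1-q^2)/\delta,\\[2pt]
(0,\,D^{1/2}e_i)&\mbox{with probability }q/\delta,
\end{array}\right.
\]
and let $M=\frac{q^2}2\,\Id\oplus(1-2q)\,\Id$. With $A_i=\EE\,v_iv_i^*$ we have
\[
\delta\,\tr(A_iM^{-1})\le\frac{q^4/2}{q^2/2}+q\,\frac{1-4q}{1-2q}\le q^2+q(1-2q)=\delta-1.
\]
Furthermore,
\[
M+\delta\sum_iA_i=M+\big((1-q^2)C\oplus qD\big)\le(1-q^2/2)\,\Id\oplus(1-q)\,\Id.
\]
Fix an outcome as in Lemma \ref{MSS}. Let $I_0$ be the set of indices for which the second alternative occurs, and let $J=I\setminus I_0$. The operator $\sum_{i\in J}C^{1/2}e_ie_i^*C^{1/2}$ has the same norm as $C_J$, and likewise for $D$ and $I_0$. Thus
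\[
\norm{C_J}\le1-q^2/2\qquad\mbox{and}\qquad\norm{D_{I_0}}\le1-q.
\]
The second inequality says that $G_{I_0}\ge Bq\,\Id=\frac14\Id$. Since $\Id-C=G'(t\,\Id+G')^{-1}\le G'/t$, the first gives
\[
G'_J\ge\frac{tq^2}2\,\Id=\frac{\gamma^2q^6}4\,\Id.
\]
The diagonal blocks of $G'_J$ are the Gram matrices of the sets $I_j\setminus I_0$, so the proof is complete.
\end{proof}

\begin{remark}
Applying the two-set paving theorem of \cite{BCMS19} to each block of $C$ would give $2k$ sets. This already covers the case $k=1$, for instance a unit norm Bessel sequence which is a Schauder basis. The new point in Theorem \ref{absorb} is that the $k$ discarded sets can be chosen so that together they are Riesz.
\end{remark}

The proof of Theorem \ref{main4} does not use the solution of the Kadison--Singer Problem. It combines the blocking argument of \cite{CKST08} with Lemma \ref{lists}. The sets take turns in skipping a block, as in the shifting technique of Hochbaum and Maass \cite{HM85}.

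\begin{proof}[{\bf Proof of Theorem \ref{main4}}]
We may assume that $I=\NN$. Let $B$ be a Bessel bound. We define integers $1=n_1<n_2<\cdots$ inductively. Given $n_m$, let $P_m$ be the orthogonal projection onto the span of $f_1,\ldots,f_{n_m}$. Let $\delta_m>0$ be a common lower Riesz bound for the finitely many linearly independent subfamilies of these vectors. Since $\sum_i\norm{P_mf_i}^2\le Bn_m<\infty$, we can choose $n_{m+1}>n_m$ with
\begin{equation}\label{tail}
\sum_{i>n_{m+1}}\norm{P_mf_i}^2\le\delta_m.
\end{equation}

Our colours are the residues modulo $k+1$. An index $i$ with $n_m<i\le n_{m+1}$ may receive any colour except $m$, and the index $1$ may receive any colour except $0$. By Lemma \ref{lists}, there is such a colouring with linearly independent classes.

Let $S$ be the class of a colour $c$, and suppose that $\sum_{i\in S}a_if_i=0$ with $a\in\ell_2(S)$. Let $m\ge1$ be congruent to $c$. Then $S$ does not meet $(n_m,n_{m+1}]$. Applying $P_m$, we find
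\[
\sum_{i\in S,\ i\le n_m}a_if_i=-\sum_{i\in S,\ i>n_{m+1}}a_iP_mf_i.
\]
The definition of $\delta_m$, the Cauchy--Schwarz inequality, and \eqref{tail} now give
\[
\delta_m\sum_{i\in S,\ i\le n_m}|a_i|^2\le\delta_m\sum_{i\in S,\ i>n_{m+1}}|a_i|^2.
\]
Cancel $\delta_m$ and let $m\to\infty$ within the residue class of $c$. The left sum tends to $\norm{a}^2$ and the right sum to $0$. Hence $a=0$.

If the sequence is unit norm and $J$ is finite, taking the trace of $\sum_{i\in J}f_if_i^*$ shows that the span of $\{f_i\}_{i\in J}$ has dimension at least $|J|/B$. So the Rado--Horn Theorem allows $k=\lceil B\rceil$, as in \cite{CCLV05}.
\end{proof}

Bodmann, Casazza, Paulsen, and Speegle \cite{BCPS12} deduced from a positive solution of the Kadison--Singer Problem that a Parseval frame with norms bounded away from $1$ has a finite partition into sets whose complements span. Theorem \ref{main4} gives this directly, with an explicit number of sets.

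\begin{corollary}
Let $\{f_i\}_{i\in I}$ be a Parseval frame for $\cH$, and suppose that $\norm{f_i}^2\le1-1/k$ for all $i$, where $k\in\NN$. Then $I$ can be partitioned into $k+1$ sets such that the complement of each has dense span in $\cH$.
\end{corollary}

\begin{proof}
Let $P$ be the orthogonal projection of $\ell_2(I)$ onto the space of sequences $\{\ip{h}{f_i}\}_{i\in I}$ with $h\in\cH$. The vectors $u_i=(\Id-P)e_i$ form a Bessel sequence with bound $1$, and $\norm{u_i}^2\ge1/k$. By the trace argument above, they split into $k$ linearly independent sets. Let $S$ be one of the $k+1$ sets then provided by Theorem \ref{main4}. If $h$ is orthogonal to $f_i$ for all $i\notin S$, the sequence $a=\{\ip{h}{f_i}\}_{i\in I}$ is supported in $S$, and $\sum_ia_iu_i=(\Id-P)a=0$. Thus $a=0$, and so $h=0$.
\end{proof}

It remains to see that the additional set cannot be avoided.

\begin{example}
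For every $k$, the number $k+1$ in Theorems \ref{main3} and \ref{main4} cannot be replaced by $k$.
\end{example}

\begin{proof}
Suppose that each vector of a sequence is repeated $k$ times. In any partition of the result into $k$ linearly independent sets, each set contains one copy of every vector. It is therefore enough to treat $k=1$.

For Theorem \ref{main3}, take mutually orthogonal blocks, the $n$th of which consists of $n$ unit vectors with all mutual inner products equal to $-1/n$. Its Gram matrix has the eigenvalue $1/n$ on the constant vector, and $1+1/n$ on the orthogonal complement. The diagonal entries of the inverse are at most $2$. So the sequence is Bessel and uniformly minimal, but it has no lower Riesz bound.

For Theorem \ref{main4}, take $f_0=e_1$ and $f_i=(2e_i+e_{i+1})/\sqrt5$ for $i\ge1$. This is a linearly independent unit norm Bessel sequence, and
\[
\sum_{i\ge1}(-1/2)^{i-1}f_i=\frac2{\sqrt5}\,f_0.\qedhere
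\]
\end{proof}

\end{document}
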